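\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\bm}{\bar m}
\newcommand{\bs}{\bar\sigma}
\newcommand{\be}{\bar\eth}
\numberwithin{equation}{section}

\begin{document}
\title{Conformal Reductions and a Hierarchy of Rational Solutions\\ of a (2+1)-Dimensional Nonlinear Klein-Gordon Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify, up to complex conformal transformations, the reductions of $\square_3u=au^5$ to second order ordinary differential equations under all subgroups of the conformal group C(2,1), and under a wider class of ans\"atze that need not come from a group. Either the stress tensor of every resulting solution has a repeated eigenvalue, or the reduction belongs to a list of four items. All solutions of the equation with a repeated eigenvalue are determined. Exactly two of the remaining reductions have the Painlev\'e property. One of them gives an infinite hierarchy of conformally inequivalent solutions with rational $u^2$, indexed by the Eisenstein integers. These are the only solutions with rational $u^2$ and distinct eigenvalues that the classified reductions produce.
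\end{abstract}

\section{Introduction}
In \cite{Gungor}, G\"ung\"or reduced the nonlinear Klein-Gordon (NLKG) equation
\begin{equation}\label{nlkg}
\square_3u=u_{tt}-u_{xx}-u_{yy}=au^5,\qquad a\neq0,
\end{equation}
by subgroups of the similitude group. He applied the Painlev\'e test to the reduced equations and integrated in elliptic functions those that he found to pass. Eq.~\eqref{nlkg} is the massless $\phi^6$ field equation. Its full symmetry group is the conformal group C(2,1), whose additional generators enter the reductions of \cite{Gungor} through one example.

Reductions of this kind and their singularity analysis go back to \cite{GHW,WGT}. Extensive tables of subalgebras and ans\"atze are given in \cite{FBB,FSS}, and the conformal actions with two-dimensional orbits in $2+1$ dimensions are studied in \cite{HA}. Solutions with arbitrary functions of a null variable are also well known \cite{GHW,FSS}. Recently Kaptsov \cite{Kaptsov} obtained, in $3+1$ dimensions, solutions of the cubic equation on the light cones of an arbitrary trajectory, and elliptic solutions of the quintic equation on cylindrical fronts.

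The present paper gives an intrinsic classification of these reductions and finds a new hierarchy of solutions. Call a solution \emph{algebraically special} if its improved stress tensor has a repeated eigenvalue everywhere, and \emph{algebraically general} otherwise. We prove the following.
\begin{itemize}
\item Every algebraically special solution is attached to the light cones of a curve and is given by an explicit formula with four arbitrary functions (Theorem~\ref{T1}). This class contains all the elliptic solutions of \cite{Gungor}.
\item Every second order reduction by a subgroup of C(2,1) either gives only special solutions or is equivalent to one in a list of four items. The same holds for a larger class of direct reductions in the sense of \cite{CK} (Theorem~\ref{T2}).
\item Exactly two reductions in that list have the Painlev\'e property (Theorem~\ref{T3}).
\item There are infinitely many inequivalent algebraically general solutions with rational $u^2$. We determine all those that come from the reductions above (Theorem~\ref{T4}).
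\end{itemize}
The construction in Theorem~\ref{T1} is of Kaptsov's type, and our contribution there is the converse. The four ans\"atze of Theorem~\ref{T2} belong to subgroups of the similitude group, and we do not claim them, or their integration in elliptic functions, as new. The new assertion is that nothing else occurs, even for the full conformal group and for the non-Lie ans\"atze considered. We know of no earlier occurrence of the hierarchy of Theorem~\ref{T4}.

No table of subgroups is needed. We attach a conformally flat metric to each ansatz and solve its structure equations, using weighted derivatives as in \cite{GHP}. The rational solutions come from complex multiplication on an elliptic curve. A similar mechanism underlies the algebraic Picard solutions of the sixth Painlev\'e equation and the foliations of Lins Neto \cite{LN}.

\section{The Symmetry Group and the Metric of a Solution}
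The Lie algebra of C(2,1) is spanned by three special conformal generators together with
\begin{gather*}
P_0=\partial_t,\quad P_1=\partial_x,\quad P_2=\partial_y,\quad
K_1=t\partial_x+x\partial_t,\quad K_2=t\partial_y+y\partial_t,\\
L_3=y\partial_x-x\partial_y,\quad D=t\partial_t+x\partial_x+y\partial_y-\tfrac12u\partial_u .
\end{gather*}
Functions are analytic and may be complex, the group is complexified, and local statements refer to generic points. Conformal transformations are birational and multiply $u^2$ by a rational factor, so they preserve the rationality of $u^2$. Dots and $|\nabla f|^2=\nabla f\cdot\nabla f$ refer to $\eta=dt^2-dx^2-dy^2$.

For a metric $g=\phi^4\eta$, let $J$ be a quarter of the scalar curvature and $P=\mathrm{Ric}-Jg$ the Schouten tensor, so that $J=\operatorname{tr}P$. We use three standard facts.
\begin{itemize}
\item[(F1)] $\square_3(\phi f)=\phi^5(\Delta_gf-\frac12Jf)$.
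\item[(F2)] $\nabla P$ is totally symmetric, because $g$ is conformally flat.
\item[(F3)] The Schouten tensor of $R^{-2}g$ has the same trace-free part as $P+R^{-1}\nabla^2R$.
\end{itemize}
In terms of $\rho=u^{-2}$, Eq.~\eqref{nlkg} reads
\begin{equation}\label{rho}
\tfrac34|\nabla\rho|^2-\tfrac12\rho\,\square_3\rho=a .
\end{equation}
By (F1), it also says that $u^4\eta$ has $J=-2a$. Let $E$ be the trace-free Schouten tensor of this metric, that is, the trace-free part of $\rho^{-1}\nabla^2\rho$ computed with $\eta$. Then $u^2E$ is a constant multiple of the improved stress tensor, and $\nabla E$ is totally symmetric in the metric $u^4\eta$. In three complex dimensions, a symmetric operator has a repeated eigenvalue exactly when it has a null eigenvector. So $u$ is algebraically special exactly when $E$ has a null eigenvector. This property is conformally invariant.

\section{Reductions of the NLKG Equation}
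\subsection{Reduction to Two Variables along Light Cones}
Let $\gamma(\tau)$ be a curve in space-time and $\ell(\theta)=\frac12(1+\theta^2,1-\theta^2,2\theta)$. Introduce retarded coordinates $(\tau,r,\theta)$ by
\[
(t,x,y)=\gamma(\tau)+r\ell(\theta),\qquad p=\dot\gamma\cdot\ell\ne0,\qquad \omega=\int\frac{d\theta}{p},
\]
where the integral is taken at fixed $\tau$.

\begin{theorem}\label{T1}
For every curve $\gamma$, the formulas
\begin{equation}\label{cone}
u=(pr)^{-1/2}f(\omega,\tau),\qquad f_{\omega\omega}+\tfrac14(\dot\gamma\cdot\dot\gamma)f+af^5=0
\end{equation}
define algebraically special solutions of \eqref{nlkg}. Conversely, every algebraically special solution has this form near a generic point, after an inversion if necessary.
\end{theorem}

The general solution of the reduced equation satisfies
\[
R_\omega^2=4CR^3-(\dot\gamma\cdot\dot\gamma)R^2-\tfrac43a,\qquad R=f^{-2}.
\]
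Thus $R$ is a Weierstrass function of $\omega-\omega_0$ up to an affine change, or a degeneration of one. The four arbitrary functions are $C(\tau)$, $\omega_0(\tau)$ and the two that describe the unparametrized curve.

\begin{proof}
\emph{The reduced equation.} With primes for $\partial_\theta$, we have $\dot\gamma=p''\ell-p'\ell'+p\ell''$. Hence $\dot\gamma\cdot\dot\gamma=2pp''-p'^2$ and
\begin{gather*}
\eta=2p\,d\tau(dr+p''d\tau)-(r\,d\theta-p'd\tau)^2,\\
pr\,\square_3u=(ru_r)_\tau+(ru_\tau+p'u_\theta-2rp''u_r)_r+(p'u_r-pu_\theta/r)_\theta .
\end{gather*}
For $u=r^{-1/2}F(\theta,\tau)$ the $\tau$-derivatives cancel, and $\square_3u=-r^{-5/2}(pF)''/p$. The substitution $F=p^{-1/2}f$ gives \eqref{cone}.

\emph{The rays of a special solution.} This step is of Goldberg--Sachs type; compare \cite{NT}. Suppose that $E\ne0$ and work in $g=u^4\eta$. Let $Ek=\mu k$ with $k$ null. Complete $k$ to a frame $(k,e,l)$ whose only nonzero products are $g(k,l)=g(e,e)=1$. Put $\nu(X)=g(\nabla_Xk,e)$ and $T=E-\mu g$. Then $T(k,\cdot)=0$, $T(e,e)=-3\mu$ and
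\begin{equation}\label{dE}
(\nabla_XE)(k,Y)=X(\mu)\,g(k,Y)-\nu(X)\,T(e,Y).
\end{equation}
Taking $Y=k$ shows that the totally symmetric tensor $\nabla E$ vanishes on $(k,k,\cdot)$. Being trace-free, it also vanishes on $(k,e,e)$. We claim that $\nu(k)=\nu(e)=0$.
\begin{itemize}
\item If $\mu\ne0$, take $(X,Y)=(k,e)$ and $(e,e)$ in \eqref{dE}.
\item If $\mu=0$ and $E(e,l)\neq0$, take $(X,Y)=(k,l)$, and then compare $(e,l)$ with $(l,e)$.
\item Otherwise $E=\psi\,k^\flat\otimes k^\flat$ with $\psi\ne0$. For $X=k,e$ we get $\psi\nu(X)=(\nabla_XE)(e,l)=(\nabla_lE)(e,X)=0$.
\end{itemize}
Since $\nu(k)=0$, the integral curves of $k$ are light rays and $k^\perp$ is integrable. Since $\nu(e)=0$, the metric that $g$ induces on an integral surface is constant along the rays.

\emph{The integral surfaces are cones.} After an inversion we may assume that they are not planes. Each can then be written as $x_0(\theta)+r\ell(\theta)$, and a shift of $r$ makes $x_0'=s(\theta)\ell$. The induced metric is $-\rho^{-2}r^2d\theta^2$, so $\rho=rR(\theta)$. From $\partial_\theta=s\ell+r\ell'$ we find, for the flat Hessian,
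\begin{equation}\label{hess}
\nabla^2\rho(\partial_r,\partial_r)=0,\qquad
\nabla^2\rho(\partial_r,\partial_\theta)=\rho_{r\theta}-\frac{\rho_\theta-s\rho_r}{r}=\frac{sR}{r}.
\end{equation}
As $E(k,k^\perp)=0$, we get $s=0$. Each surface is therefore a light cone, on which $u$ is proportional to $r^{-1/2}$. The vertices form the curve $\gamma$. Conversely, \eqref{hess} with $s=0$ shows that every solution \eqref{cone} is special.

If $E=0$, then $\rho$ is affine on every light ray, and its zero set is a non-null surface by \eqref{rho}. A generic curve $\gamma$ in this surface gives $\rho=rR(\theta,\tau)$ again.
\end{proof}

\subsection{Reductions to Ordinary Differential Equations}
The ansatz $u=\phi f(\xi)$ turns \eqref{nlkg} into $\mathcal Af''+\mathcal Bf'+\mathcal Cf=af^5$, where
\[
\mathcal A=\phi^{-4}|\nabla\xi|^2,\qquad \mathcal B=\phi^{-6}\operatorname{div}(\phi^2\nabla\xi),\qquad \mathcal C=\phi^{-5}\square_3\phi .
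\]
It is a \emph{direct reduction} if these coefficients depend on $\xi$ only. When $\mathcal A=0$, the result is a Bernoulli equation or an algebraic one, and we leave this elementary case aside. When $\mathcal A\ne0$, replace $\phi$ by $\mu\phi$ and $\xi$ by $\int\mu^2\mathcal A^{-1/2}d\xi$, where $\mu^4=\mathcal A^{1/2}\exp(-\int\mathcal B/\mathcal A\,d\xi)$. This makes $\mathcal A=1$ and $\mathcal B=0$, and gives the normal form
\begin{equation}\label{normal}
f''=\tfrac12J(\xi)f+af^5 .
\end{equation}
The changes $\phi\to\mu\phi$, $\xi\to\mu^2\xi+\xi_0$ with constant $\mu$ remain available.

In the metric $g=\phi^4\eta$, the gradient $N$ of $\xi$ is now a unit geodesic field, and the level surfaces of $\xi$ are minimal. Let $S=\nabla N$ and $q=\frac12\operatorname{tr}S^2$. In flat terms $q=\frac14\phi^{-4}(k_1-k_2)^2$, where $k_1,k_2$ are the principal curvatures of the level surfaces. We call the reduction \emph{isoparametric} if $q$ depends on $\xi$ only. Every second order reduction by a subgroup of C(2,1) is isoparametric, because the subgroup preserves $g$ and $\xi$ and is locally transitive on the level surfaces.

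\begin{theorem}\label{T2}
Consider an isoparametric reduction. If $q=0$, then $J$ is constant and all the resulting solutions are algebraically special. If $q\neq0$, the reduction is conformally equivalent to one of the following.
\begin{itemize}
\item[(1)] Subgroup $\{P_1,D+bK_2\}$, $b\neq0,\pm1$, with $b=\infty$ allowed:
\[
\xi=(t+y)^{\frac b{4(b+1)}}(t-y)^{\frac b{4(b-1)}},\qquad \phi^4=|\nabla\xi|^2,\qquad
J=\Bigl(\frac2{b^2}-\frac12\Bigr)\xi^{-2}.
\]
\item[(2)] Subgroup $\{P_1,\,8D+8K_2-P_0+P_2\}$:
\[
\xi=(t+y)^{1/8}e^{t-y},\qquad \phi^4=|\nabla\xi|^2,\qquad J=\tfrac32\xi^{-2}.
\]
\item[(3)] Subgroup $\{D,L_3\}$, with $w=t(x^2+y^2)^{-1/2}$:
\[
\xi=\int\frac{dw}{(1-w^2)^{3/4}},\qquad \phi^4=|\nabla\xi|^2,\qquad J=-\frac{w^2}{8\sqrt{1-w^2}} .
\]
\item[(4)] Subgroup $\{2D-K_1,\,2K_2-2L_3+P_0+P_1\}$. Put
\begin{equation}\label{XY}
\begin{split}
&X=(t+x)^2-2y,\qquad Y=3(t-x)-6y(t+x)+2(t+x)^3,\\
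&\delta=Y^2-4X^3 .
\end{split}
\end{equation}
Let $\wp$ be the Weierstrass function with $\wp'^2=4\wp^3+1$, and define $z$ by $X=\delta^{1/3}\wp(z)$, $Y=\delta^{1/2}\wp'(z)$. Then
\[
\xi=\tfrac i2z,\qquad \phi=\delta^{-1/6},\qquad J=0,\qquad q=-4\wp(z).
\]
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Structure equations.} Choose null vectors $m,\bm$ tangent to the level surfaces, with $g(m,\bm)=1$. The bar is a label and does not mean complex conjugation. Every identity below has a partner obtained by exchanging $m$ and $\bm$.

Put $\Gamma(\cdot)=g(\nabla_{\cdot}\,m,\bm)$. If $\psi$ is multiplied by $\lambda^k$ under $(m,\bm)\to(\lambda m,\lambda^{-1}\bm)$, set $\eth\psi=m(\psi)-k\Gamma(m)\psi$. Define $\be$ along $\bm$ and $D_N$ along $N$ in the same way. Let
\[
\sigma=S(m,m),\quad A=D_N\sigma,\quad V=\be\sigma,\quad W=\eth\sigma,\quad B=\eth V,
\]
so that $q=\sigma\bs$. Apart from the $\Gamma$ terms, $\nabla_mN=\sigma\bm$, $\nabla_mm=-\sigma N$ and $\nabla_m\bm=\nabla_Nm=0$. Let $K$ be the Gauss curvature of the level surfaces. The Riccati, Codazzi and Gauss equations give
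\begin{gather*}
P(m,m)=-A,\qquad P(m,N)=V,\qquad P(m,\bm)=J+q,\\
P(N,N)=-J-2q,\qquad K=2J+q .
\end{gather*}
Now apply (F2) to the triples $(N,m,N)$, $(N,m,m)$, $(N,\bm,m)$ and $(\bm,m,m)$, exchanging the first two entries. This gives
\begin{equation}\label{cod}
\begin{aligned}
D_NV&=-2\eth q-2\sigma\bar V,& D_NA&=-B+(2J+3q)\sigma,\\
\be V&=J'+\sigma\bar A,& \be A&=-\eth q-\sigma\bar V .
\end{aligned}
\end{equation}
The Ricci identity on a level surface is $\be W=B+2K\sigma$.

\emph{The case $q=0$.} We may assume $\bs=0$. Then $\bar V=\bar A=0$, and the partner of the third equation in \eqref{cod} gives $J'=0$. For a solution $u=\phi f$ put $R=f^{-2}$. By (F3),
\begin{equation}\label{Eu}
E=\text{trace-free part of }\ P+R^{-1}(R''d\xi^2+R'S).
\end{equation}
Hence $E(\bm,\bm)=E(\bm,N)=0$, and $\bm$ is a null eigenvector.

\emph{The case $q=q(\xi)\ne0$.} Introduce the scalars
\[
Z=\bs A,\quad G=\bs B,\quad M=V\bar V,\quad U=\bs V^2,\quad \chi=\tfrac12(Z-\bar Z).
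\]
Thus $Z+\bar Z=q'$ and $U\bar U=qM^2$. The condition $\eth q=0$ reads $\bs W+\sigma\bar V=0$. Applying $\be$ to it, and using \eqref{cod} to differentiate $Z$ and $\bar Z$, we obtain
\begin{align}
G+\bar G&=-2M-2Kq,\label{a}\\
\eth Z=-\eth\bar Z&=\bar Z\bar V/\bs+qV,\label{b}\\
D_NZ&=Z\bar Z/q-G+q(2J+3q).\label{c}
\end{align}
Adding \eqref{c} to its partner gives
\begin{equation}\label{d}
M+Z\bar Z/q=I(\xi),\qquad I:=\tfrac12q''-4q(J+q).
\end{equation}
Apply $\eth$ to \eqref{d} and multiply by $\bs V$. Separately, apply $D_N$ to \eqref{d}. With $L=G-2\chi\bar Z/q$ and $\bar L=\bar G+2\chi Z/q$, the results are
\begin{gather}
ML+U(J'+\bar Z)=0,\qquad M\bar L+\bar U(J'+Z)=0,\label{e}\\
2(U+\bar U)+(\bar ZG+Z\bar G)/q=q'(2J+3q)-I'.\label{f}
\end{gather}

\emph{The function $\chi$ depends on $\xi$ only.} Suppose that $\chi$ is not constant on some level surface with $q\ne0$. On that surface $Z=q'/2+\chi$, $\bar Z=q'/2-\chi$ and $M=\chi^2/q+\text{const}$. By \eqref{a} and \eqref{e},
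\[
L+\bar L=2\chi^2/q+\text{const},\qquad L\bar L=q(J'+Z)(J'+\bar Z)=-q\chi^2+\text{const}.
\]
So $L,\bar L,G,\bar G,U,\bar U$ are algebraic functions of $\chi$, and \eqref{f} is an identity between such functions. Continue it to $\chi=\infty$. After exchanging $m$ and $\bm$ if necessary, $L=2\chi^2/q+O(1)$ and $\bar L=O(1)$. It follows that
\[
U=\frac{2\chi^3}{q^2}+O(\chi^2),\quad \bar U=O(\chi),\quad G=O(\chi),\quad \bar G=-\frac{2\chi^2}q+O(\chi).
\]
The left side of \eqref{f} is then $2\chi^3/q^2+O(\chi^2)$, while the right side is constant. This is a contradiction.

\emph{Integration.} Now $Z$, $\bar Z$ and $M$ depend on $\xi$ only, and \eqref{b} and its partner become
\begin{equation}\label{g}
\bar Z\bar V+q\bs V=0,\qquad ZV+q\sigma\bar V=0 .
\end{equation}
Hence $V$ and $\bar V$ are both zero or both nonzero.

If they vanish, \eqref{a} gives $J=-q/2$ and \eqref{cod} gives $Z=\bar Z=-J'$. With $q=\lambda^2$, Eq.~\eqref{d} becomes $\lambda''=2\lambda^3$. So $\lambda'^2-\lambda^4$ is constant.

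If they do not vanish, \eqref{g} gives $Z\bar Z=q^3$ and $U=-\bar ZM/q$. Therefore $0=\eth U=V(M+2G)$, and likewise $M+2\bar G=0$. By \eqref{a}, $M=-2Kq$ and $G=Kq$. The equation $\eth M=0$ reads $GM+U(J'+Z)=0$. Together with its partner it yields
\[
\bar ZJ'=ZJ'=2Jq^2 .
\]
If $J\not\equiv0$, then $Z=\bar Z=q'/2$, so $q'^2=4q^3$ and $q'J'=4Jq^2$. After a shift of $\xi$ this gives $q=\xi^{-2}$ and $J=c\xi^{-2}$. Here $c\neq-\frac12$, because $M\ne0$. If $J\equiv0$, Eq.~\eqref{d} becomes $q''=6q^2$, so $4\chi^2=q'^2-4q^3$ is constant.

Shifting and rescaling $\xi$, we are left with three possibilities:
\begin{itemize}
\item[(i)] $q=\xi^{-2}$ and $J=c\xi^{-2}$, with $c\in\mathbb C$;
\item[(ii)] $q=\lambda^2$ and $J=-\frac12\lambda^2$, with $\lambda'^2=\lambda^4+\frac14$;
\item[(iii)] $q'^2=4q^3-64$ and $J=0$.
\end{itemize}

\emph{Uniqueness.} Choose the frame so that $\sigma=\bs=\sqrt q$. Then
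\[
\Gamma(m)=\frac{\bar V}{2\sqrt q},\qquad \Gamma(\bm)=-\frac{V}{2\sqrt q},\qquad \Gamma(N)=-\frac{\chi}{2q}.
\]
The formulas above determine $\chi,V,\bar V$ from $q$ and $J$, up to the changes $m\leftrightarrow\bm$ and $(m,\bm)\to(-m,-\bm)$. So the brackets of the frame have coefficients that are known functions of $\xi$, and $d\xi$ belongs to the dual coframe. By Cartan's equivalence theorem for coframes \cite{Olver}, two reductions with the same $q$ and $J$ are related by a local isometry that preserves $\xi$. By Liouville's theorem, this isometry is a conformal transformation of space-time.

\emph{Realization.} For $\xi=(t+y)^\alpha(t-y)^\beta$ we have $\phi^4=4\alpha\beta\xi^2/(t^2-y^2)$. The condition $\mathcal B=0$ is $\alpha+\beta=8\alpha\beta$, and then $J\xi^2=\frac32-\frac1{8\alpha\beta}$. This gives item (1), which covers every $c\neq\frac32$. In item (2), $\phi^4=\xi^2/(2(t+y))$, $\mathcal B=0$ and $\square_3\phi=-3\phi/(8(t+y))$, which gives $c=\frac32$. For $c\neq0$, the form of $J$ shows that we are in case (i). For $c=0$ this follows by continuity in $b$.

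For item (3), the ansatz $u=(x^2+y^2)^{-1/4}F(w)$ gives
\[
(1-w^2)F''-2wF'-\tfrac14F=aF^5 .
\]
Normalization with $\mu=(1-w^2)^{-1/8}$ produces the stated $\xi$ and $J$. This is case (ii), with $\lambda=\frac12w(1-w^2)^{-1/4}$.

For item (4), use the coordinates $v=t+x$, $X$, $Y$. Then
\[
\eta=\tfrac13dv\,dY-X\,dv^2-\tfrac14dX^2 ,
\]
and on functions of $X$ and $Y$ the wave operator is the Tricomi operator
\begin{equation}\label{tric}
\square_3=-4\partial_X^2+36X\partial_Y^2 .
\end{equation}
One finds $|\nabla\delta|^2=144X\delta$ and $\square_3\delta=168X$. Hence $\square_3\delta^{-1/6}=0$; this is the classical singular solution of the Tricomi equation. Next,
\[
dz=\delta^{-5/6}\bigl(Y\,dX-\tfrac23X\,dY\bigr),
\]
which gives $|\nabla z|^2=-4\delta^{-2/3}$ and $\operatorname{div}(\delta^{-1/3}\nabla z)=0$. So the ansatz is in normal form with $J=0$. On a level surface put $\delta=e^{6s}$. The induced metric is
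\[
-\wp^2ds^2+\wp'e^{-s}ds\,dv-\wp\,e^{-2s}dv^2,
\]
with Gauss curvature $-4\wp(z)$. Therefore $q=K-2J=-4\wp(z)$, which is case (iii).
\end{proof}

\section{Discussion of the Reduced Equations}
As in \cite{Gungor}, the Painlev\'e property refers to $h=f^2$. It means that this function has no movable branch points.

\begin{theorem}\label{T3}
Eq.~\eqref{normal} has the Painlev\'e property if and only if $J$ is constant. Among the isoparametric reductions, this holds exactly for those with $q=0$, for item (1) with $b=\pm2$, and for item (4).
\end{theorem}

The values $b=\pm2$ are exchanged by $y\to-y$, so there are two exceptional reductions.

\begin{proof}
If $J$ is constant, every nonzero solution satisfies
\begin{equation}\label{R}
R'^2=4CR^3+2JR^2+\tfrac43a,\qquad R=1/h .
\end{equation}
So $h$ is meromorphic in the whole plane. For general $J$ we have
\begin{equation}\label{H}
H'=-\tfrac14J'h,\qquad H=\frac{h'^2}{8h}-\frac14Jh-\frac a6h^3 .
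\end{equation}
Let $J'(\xi_0)\neq0$, and follow Painlev\'e's $\alpha$-method. Put $\xi=\xi_0+\epsilon s$ and $h=\epsilon^{-1}\tilde h$. At $\epsilon=0$ the rescaled equation has the solution $\tilde h=k/s$, where $k^2=3/(4a)$. For small $\epsilon$, the solution with the same data at $s=1$ continues along $|s|=1$. By \eqref{H}, one circuit changes $H$ by $-\frac12\pi ikJ'(\xi_0)+O(\epsilon)\neq0$. Thus there are solutions that branch in arbitrarily small discs about any such $\xi_0$. The last assertion follows from Theorem~\ref{T2}.
\end{proof}

If the level surfaces are planes or pseudospheres, or are ruled by light rays, then $q=0$. This covers all the reductions integrated in elliptic functions in \cite{Gungor}. It also covers reductions (3), (4) and (9) of Section~3.2 there, which contain a null translation. These three, and reduction (1) of that paper with $b=\pm2$, have the Painlev\'e property although they are missing from its list.

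We turn to solutions with rational $u^2$. Special solutions of this kind are plentiful: one may take $u^{-2}=\sqrt{-4a/3}\,y+F(t+x)$ with any rational $F$. The algebraically general ones are much more rigid.

Let $\zeta=e^{2\pi i/3}$ and fix $\kappa$ with $\kappa^2=-a/3$. By \eqref{XY}, each point of space-time with $\delta\neq0$ determines a point $(X,Y)$ on the elliptic curve $Y^2=4X^3+\delta$. This curve has complex multiplication by $\mathbb Z[\zeta]$. For $0\ne n\in\mathbb Z[\zeta]$, let $X_n=\delta^{1/3}\wp(nz)$ be the first coordinate of the multiple $[n](X,Y)$.

\begin{theorem}\label{T4}
For every nonzero $n\in\mathbb Z[\zeta]$, the formula
\begin{equation}\label{un}
u_n^2=\frac{n}{\kappa X_n}
\end{equation}
defines a solution of \eqref{nlkg} whose square is a rational function of $t,x,y$. Moreover:
\begin{itemize}
\item[(a)] $u_n$ is algebraically general if $|n|>1$.
\item[(b)] The singular surface $X_n=0$ meets a generic complex light ray in $2|n|^2$ points. Solutions with different $|n|$ are therefore conformally inequivalent.
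\item[(c)] Let $u$ be an algebraically general solution with rational $u^2$ that comes from an isoparametric reduction, in particular from a second order reduction by any subgroup of C(2,1). Then $u^2$ is conformally equivalent to some $u_n^2$ with $|n|>1$.
\end{itemize}
\end{theorem}

The function $u_n^2$ is real if $a<0$ and $n\in\mathbb Z$, and also if $a>0$ and $n\in\sqrt{-3}\,\mathbb Z$. The first members, which can be checked directly from \eqref{rho} and \eqref{tric}, are
\begin{gather*}
u_1^2=\frac1X,\qquad u_2^2=\frac{2Y^2}{X(9X^3-2Y^2)}\qquad(a=-3),\\
u_{\sqrt{-3}}^2=\frac{X^2}{Y^2-3X^3}\qquad(a=81).
\end{gather*}

The proof goes through the list of Theorem~\ref{T2} and uses two observations.

First, a rational solution $\rho$ of \eqref{rho} vanishes on some surface. Otherwise $1/\rho$ would be a polynomial, and the left side of \eqref{rho} would tend to zero along a generic line. On the zero surface $|\nabla\rho|^2=4a/3$, so the zero is simple and the surface is non-null.

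Second, if $h$ has a simple pole at a regular point $\xi_0$ of \eqref{normal}, then $H$ is meromorphic there. Taking residues in \eqref{H} gives
\begin{equation}\label{res}
J'(\xi_0)=0 .
\end{equation}

\subsection*{Reductions (1) and (2):}
These ans\"atze are regular away from the null planes $t\pm y=0$. A rational $\rho$ would therefore vanish at a regular point. For $J=c\xi^{-2}$ with $c\neq0$, this contradicts \eqref{res}.

For $c=0$ take $b=2$. Then $\xi=(t+y)^{1/6}(t-y)^{1/2}$, and $\rho$ is a constant multiple of $(t+y)^{1/3}R(\xi)$, with $R$ given by \eqref{R}. If $C\ne0$, then $R$ is elliptic and $\rho$ has infinitely many zero surfaces. If $C=0$, then
\[
\rho=2\sqrt a\,(t^2-y^2)^{1/2}+\text{const}\cdot(t+y)^{1/3}.
\]
Neither function is rational.

\subsection*{Reduction (3):}
Put $r^2=x^2+y^2$. A rational invariant $\rho$ is homogeneous of degree one and is a rational function of $t$ and $r^2$. The ansatz is regular away from the null surfaces $r^2=0$ and $t^2=r^2$, and $J'$ vanishes only where $w(w^2-2)=0$. By \eqref{res}, the numerator of $\rho$ divides $t(t^2-2r^2)$. Hence either $\rho$ is a multiple of $t$, which is a special solution, or
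\[
\rho=\frac{t(t^2-2r^2)}{\alpha t^2+\beta r^2},\qquad 2\alpha+\beta\neq0 .
\]
The most singular term of \eqref{rho} shows that a simple pole of $\rho$ lies on a null surface. So $\alpha=0$ or $\alpha=-\beta$. In both cases $|\nabla\rho|^2$ equals $4/\beta^2$ on $t=0$ and $-16/\beta^2$ on $t^2=2r^2$. Both values would have to equal $4a/3$, which is impossible.

\subsection*{Reduction (4):}
The reduced equation is $4f_{zz}+af^5=0$, so that $R_z^2=4CR^3-a/3$. Its solutions give
\begin{equation}\label{gen}
\rho=\frac\kappa n\,\delta^{1/3}\wp(nz+z_0),\qquad n\in\mathbb C\setminus\{0\},\quad z_0\in\mathbb C,
\end{equation}
and, for $C=0$, $\rho=\delta^{1/3}(\pm\kappa z+z_0)$.

\emph{Rationality.} Let $\Lambda$ be the period lattice of $\wp$. Then $\wp(\zeta z)=\zeta\wp(z)$, and $n\Lambda\subset\Lambda$ holds exactly for $n\in\mathbb Z[\zeta]$. For such $n$, the quotient $\wp(nz)/\wp(z)$ is invariant under $\Lambda$ and under $z\to-\zeta z$. It is therefore a rational function of $\wp(z)^3=X^3/\delta$. Hence $X_n$ is rational, and \eqref{un} is the solution \eqref{gen} with $z_0=0$.

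Conversely, let $\rho$ be rational. Then $\rho/X$ is a rational function of $X,Y$ of weight zero, where $X$ and $Y$ have weights $2$ and $3$. So it is a rational function of $X^3/\delta=\wp(z)^3$. It follows that $R(z)$ is $\Lambda$-periodic, which excludes $C=0$ and forces $n\in\mathbb Z[\zeta]$. The poles of $R$ must also be invariant under $z\to-\zeta z$, which gives $(1+\zeta)z_0\in\Lambda$. Since $1+\zeta$ is a unit, $z_0\in\Lambda$ and $u^2=u_n^2$.

For $|n|=1$ we have $\rho=\pm\kappa X$. Its Hessian $\pm2\kappa\,dv^2$ is nilpotent, so this solution is special. Together with the two preceding subsections and Theorem~\ref{T2}, this proves (c).

\emph{Proof of (a).} The function $\wp(nz)$ has $2|n|^2$ simple zeros on $\mathbb C/\Lambda$, none of them at $z=0$. The function $q=-4\wp(z)$ has only two zeros. If $|n|>1$, then $R$ has a zero at which $q$ is finite and nonzero. By \eqref{Eu}, $RE$ tends there to $R'S$, whose eigenvalues $0$ and $\pm R'\sqrt q$ are distinct.

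\emph{Proof of (b).} As a rational function of $\wp(z)$, the function $\wp(nz)$ has degree $|n|^2$, and it behaves like $\wp(z)/n^2$ at infinity. Hence
\[
X_n=\frac{\Phi_n(X,\delta)}{\Psi_n(X,\delta)},\qquad \Phi_n=X^{|n|^2}+\cdots,\qquad \Psi_n=n^2X^{|n|^2-1}+\cdots .
\]
These polynomials are weighted homogeneous, with $\delta$ having the weight of $X^3$. They vanish together only on the curve $X=\delta=0$, which a generic light ray misses.

In $\delta=Y^2-4X^3$ the terms of degree five and six in $t,x,y$ cancel. So on a generic light ray $X$ has degree two and $\delta$ has degree less than six. Thus $\Phi_n$ has degree $2|n|^2$ on the ray. Its zeros there are simple, because $\rho$ vanishes simply on a non-null surface.

Conformal transformations permute the light rays, and they cannot send a non-null surface to infinity. The number of intersection points is therefore a conformal invariant. This completes the proof of Theorem~\ref{T4}.\qed

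\section{Conclusions}
The second order conformal reductions of \eqref{nlkg} fall into two classes. Those with $q=0$ always have the Painlev\'e property, and their solutions belong to the family \eqref{cone}, which exhausts the algebraically special solutions. Those with $q\neq0$ are equivalent to one of four items, and exactly two of them have the Painlev\'e property.

In the last item, the symmetry variable is an elliptic integral on an equianharmonic curve, and the reduced equation is solved by elliptic functions of the same modulus. Each endomorphism of the curve then gives a solution with rational square. The resulting hierarchy has unbounded degree and is complete in the sense of Theorem~\ref{T4}(c).

The classification is over the complex numbers, and we have not enumerated real forms. We have also not decided whether a direct reduction can fail to be isoparametric, or whether there are algebraically general solutions with rational $u^2$ that arise from none of these reductions.

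\end{document}
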